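\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bP}{\mathbf P}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title{Kodaira dimension of special divisors of degree 2 $K3^{[2]}$-fourfolds via a hyperbolic Dynkin diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calM_d$ be the special divisor of discriminant $d$ in the moduli space of $K3^{[2]}$-fourfolds of degree $2$. Petok proved that $\calM_d$ is of general type for $d>224$, and of general type or of nonnegative Kodaira dimension for many smaller $d$. His proof uses a theorem on sums of three squares and a computer search through thousands of discriminants. We replace both by a list of $23$ labellings of one Dynkin diagram, each of which can be checked by hand. This recovers every case of his theorem and gives general type for all $d\ge140$.
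\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the birational geometry of the Noether--Lefschetz divisors in the $20$-dimensional moduli space $\calM$ of polarized hyperk\"ahler fourfolds $(X,H)$ of $K3^{[2]}$-type and degree $2$. Petok \cite{Petok} computed the Kodaira dimension of all but an explicit finite set of these divisors. Our purpose is to give a short proof of his theorem that needs neither a computer nor any result on the representation of integers by quadratic forms.

\subsection{Statement of main theorem}
Equip $H^2(X,\bZ)$ with the Beauville--Bogomolov form. The pair $(X,H)$ is \emph{special of discriminant $d$} if $H$ lies in a primitive rank $2$ sublattice $K\subseteq\operatorname{Pic}X$ whose orthogonal complement in $H^2(X,\bZ)$ has discriminant group of order $d$. Such pairs form a locus $\calM_d\subset\calM$, which is empty unless $d\equiv0,2,4\bmod 8$ \cite{DIM,DM}.

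\begin{theorem}\label{thm:main}
Let $d>10$ with $d\equiv0,2,4\bmod8$. The divisor $\calM_d$ is irreducible if $d\equiv0,4\bmod8$, and has two components, birational to each other, if $d\equiv2\bmod8$.
\begin{enumerate}
\item Each component is of general type if $d\ge140$ or
\[d\in\{100,114,116,120,128,130,132,136\}.\]
\item Each component has nonnegative Kodaira dimension if
\[d\in\{84,88,96,98,104,106,122,124,138\}.\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{Petok}. Indeed, for $d<140$ that theorem asserts general type for $d=116,120,132$, and nonnegative Kodaira dimension for $d=88$, $96$, $98$, $104$, $106$, $122$, $136$, $138$. For $d\ge140$ it asserts general type except at $d=140$, $170$, $172$, $176$, $186$, $200$, $204$, $220$, $224$, and nonnegative Kodaira dimension except at $d=176$. Among the additional cases obtained here, $d=100,130,170$ can also be deduced from the results of \cite{GHS07} on $K3$ surfaces, using \cite[Proposition 6.5]{DIM}.

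\subsection{Relationship to earlier work}
Like Petok, we use the method of Gritsenko, Hulek and Sankaran \cite{GHS07,GHS13}. It asks for an embedding of $K^\perp$ into the even unimodular lattice of signature $(2,26)$ whose complement contains at least one root, but only a few. Following Tanimoto and V\'arilly-Alvarado \cite{TVA}, Petok describes embeddings by vectors $\alpha e+\beta f+v\in U\oplus E_8(-1)$. He controls the roots by taking both $\alpha$ and $\beta$ close to $\sqrt{d/8}$. A suitable $v$ of prescribed length must then be found for each $d$. Halter-Koch's theorem on sums of three distinct coprime squares provides it for large $d$, by a separate argument in each class modulo $8$. About fourteen thousand smaller discriminants are left to a computer.

We use embeddings of the same shape, but we \emph{fix $\alpha$ and $v$ and let only $\beta$ grow}. The discriminant then runs through an arithmetic progression. If the vector is dominant for the hyperbolic root system of $U\oplus D_6(-1)$, the orthogonal roots can be read off a Dynkin diagram, and increasing $\beta$ creates no new ones. Fifteen progressions with $\alpha=5$ cover every $d\ge140$. The remaining cases are initial terms of these and of eight progressions with $\alpha=4$.

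Two further ideas are borrowed. Gritsenko \cite[Appendix A]{PS} used dominant weights of the finite root system $E_8$ to treat five individual degrees of $K3$ surfaces. The treatment of the ramification divisor through $2$-elementary lattices of rank $8$ goes back to \cite{GHS07} and \cite[Proposition 8.13]{GHS13}; we give a version that needs no classification of these lattices. It frees us from the requirement in \cite{Petok} that the cusp form have odd weight.

\subsection{Overview}
In \S\ref{s:basics} we identify the components of $\calM_d$ birationally with modular varieties and state the general theorems that we quote. In \S\ref{s:general} we attach an embedding to a labelling of the Dynkin diagram, count its roots, and check vanishing along the ramification divisor. The labellings are listed in \S\ref{s:specific}. No result of \cite{Petok} is used.

\section{Basic notions and definitions}\label{s:basics}

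\subsection{Lattices}\label{ss:lattices}
All lattices are even and nondegenerate. We write $D(L)=L^\vee/L$, and $\tO(L)$ for the group of isometries of $L$ acting trivially on $D(L)$. A \emph{root} is a vector of square $-2$. The hyperbolic plane $U$ has basis $e,f$ with $e^2=f^2=0$ and $(e,f)=1$.

Let $e_1,\dots,e_n$ be the standard basis of $\bZ^n$, and let $D_n\subset\bZ^n$ consist of the vectors with even coordinate sum. Then
\[D_6^\vee=\bZ^6\cup(\tfrac12+\bZ)^6,\qquad E_8=D_8+\bZ(\tfrac12,\dots,\tfrac12).\]
The orthogonal roots $a_1=e_7+e_8$ and $a_2=e_7-e_8$ span a primitive sublattice $A$ of $E_8(-1)$, whose complement is $D_6(-1)$.

If $L\subset M$ is a primitive sublattice, the orthogonal projection $x\mapsto x_L$ maps $M^\vee$ onto $L^\vee$. This gives the following standard fact.

\begin{lemma}\label{lem:extend}
Let $L\subset M$ be primitive, let $g\in O(L)$, and let $\hat g$ be the extension of $g$ to $M\otimes\bQ$ by the identity on $L^\perp$. Then $g\in\tO(L)$ if and only if $\hat g\in\tO(M)$.
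\end{lemma}

\begin{proof}
For $x\in M^\vee$ we have $\hat gx-x=gx_L-x_L$. This vector lies in $M$ if and only if it lies in $L$.
\end{proof}

For $L$ of signature $(2,n)$, let $\Omega_L^+$ be one of the two components of
\[\{[Z]\in\bP(L\otimes\bC):(Z,Z)=0,\ (Z,\overline Z)>0\},\]
and let $\tO^+(L)$ be its stabilizer in $\tO(L)$. A vector $r$ with $r^2<0$ defines a reflection $\sigma_r$ and a divisor $\Omega_L^+(r)=\{[Z]\in\Omega_L^+:(Z,r)=0\}$.

\subsection{Periods and the Noether--Lefschetz locus}
For $(X,H)\in\calM$, the lattice $H^\perp$ is isometric to
\[\Lambda=(U\oplus A)\oplus U\oplus E_8(-1)^{\oplus2}.\]
By the Torelli theorem of Verbitsky and Markman, the period map $\calM\to\calD=\tO^+(\Lambda)\backslash\Omega_\Lambda^+$ is an open immersion (see \cite[\S3]{DM}).

The lattices $K^\perp$ are the lattices $v^\perp\cap\Lambda$, where $v\in\Lambda^\vee$ is primitive and $v^2<0$. Let $\calD_d\subset\calD$ be the union of the images of those $\Omega^+_\Lambda(v)$ for which $|D(v^\perp\cap\Lambda)|=d$, so that $\calM_d=\calM\cap\calD_d$. By \cite[Theorem 6.1]{DM}, the complement of $\calM$ in $\calD$ is a union of components of divisors $\calD_d$ with $d\le10$. Hence $\calM_d$ is open and dense in $\calD_d$ for $d>10$.

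For $d=8m+2\delta_1+2\delta_2>0$ with $\delta_1,\delta_2\in\{0,1\}$, put
\[
M_d=\begin{pmatrix}-2&0&\delta_1\\0&-2&\delta_2\\ \delta_1&\delta_2&2m\end{pmatrix},\qquad
L_d=M_d\oplus U\oplus E_8(-1)^{\oplus2},\qquad
\calF_d=\tO^+(L_d)\backslash\Omega^+_{L_d}.
\]
The lattice $M_d$ has determinant $d$, and up to isometry it depends only on $d$. The signature of $L_d$ is $(2,19)$. The next proposition is known \cite{DIM,DM,Petok}; we include a proof for completeness.

\begin{proposition}\label{prop:birational}
Let $d>10$. Then $\calM_d$ has one component if $d\equiv0,4\bmod8$ and two if $d\equiv2\bmod8$. Each of them is birational to $\calF_d$.
\end{proposition}

\begin{proof}
Let $v\in\Lambda^\vee$ be primitive with $v^2<0$. There are unique $\delta_1,\delta_2\in\{0,1\}$ and $m\in\bZ$ with
\[v\equiv\tfrac12(\delta_1a_1+\delta_2a_2)\bmod\Lambda,\qquad v^2=-2m-\tfrac12(\delta_1+\delta_2).\]
These invariants are the same for $-v$. Since $\Lambda$ contains $U^{\oplus2}$, Eichler's criterion \cite[Proposition 3.3]{GHS09} says that the $\tO^+(\Lambda)$-orbit of $v$ is determined by $v^2$ and the class of $v$ in $D(\Lambda)$. So we may take $v=e-mf+\frac12(\delta_1a_1+\delta_2a_2)$.

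As $(v,f)=1$, the complement of $v$ in $U\oplus A$ has basis $a_1+\delta_1f$, $a_2+\delta_2f$, $e+mf$. Its Gram matrix is $M_d$ for $d=8m+2\delta_1+2\delta_2$, and therefore $v^\perp\cap\Lambda\cong L_d$. Thus the components of $\calD_d$ correspond to the ways of writing $d$ in this form, which gives their number.

By Lemma \ref{lem:extend}, $\tO^+(L_d)$ is the stabilizer of $v$ in $\tO^+(\Lambda)$. We obtain a morphism of quasi-projective varieties from $\calF_d$ onto the component defined by $v$. A very general $[Z]\in\Omega^+_\Lambda(v)$ is orthogonal to no rational vector outside $\bQ v$. Hence any $g\in\tO^+(\Lambda)$ with $g[Z]\in\Omega^+_\Lambda(v)$ satisfies $gv=\pm v$. Since $2D(\Lambda)=0$, we have $-\mathrm{id}\in\tO^+(\Lambda)$, so we may assume that $gv=v$. The morphism therefore has degree $1$.
\end{proof}

\subsection{Orthogonal modular varieties}
Let $L$ have signature $(2,19)$ and let $\Gamma=\tO^+(L)$. A \emph{modular form} of weight $k$ and character $\det$ is a holomorphic function $F$ on the affine cone over $\Omega_L^+$ such that $F(tZ)=t^{-k}F(Z)$ for $t\in\bC^\times$ and $F(gZ)=\det(g)F(Z)$ for $g\in\Gamma$. It is a \emph{cusp form} if it vanishes on the Baily--Borel boundary.

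By \cite[Corollary 2.13]{GHS07}, the ramification divisor of $\Omega_L^+\to\Gamma\backslash\Omega_L^+$ is the union of the $\Omega_L^+(r)$ over those $r\in L$ with $r^2<0$ for which $\sigma_r\in\Gamma$ or $-\sigma_r\in\Gamma$.

\begin{theorem}[{\cite[Theorem 1.1]{GHS07}, \cite[Theorem 1.2]{Ma}}]\label{thm:trick}
Suppose that $\Gamma$ has no irregular cusp, and let $F$ be a nonzero cusp form of weight $k$ and character $\det$. If $k<19$ and $F$ vanishes on the ramification divisor, then $\Gamma\backslash\Omega_L^+$ is of general type. If $k=19$, then $\Gamma\backslash\Omega_L^+$ has nonnegative Kodaira dimension.
\end{theorem}

\begin{remark}\label{rem:cusps}
The hypothesis on cusps holds for $L_d$ when $d>32$. Indeed, an irregular cusp requires $-u\in\Gamma$ for some Eichler transvection $u$ \cite[Proposition 3.1]{Ma}. Such a $u$ satisfies $(u-1)^3=0$ and acts as $-1$ on $D(L_d)$, so $8D(L_d)=0$. Then the matrix $8M_d^{-1}$ is integral, whereas its lower right entry is $32/d$.
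\end{remark}

Let $L_{2,26}=U^{\oplus2}\oplus E_8(-1)^{\oplus3}$. Borcherds \cite{Borcherds} constructed a modular form $\Phi_{12}$ of weight $12$ and character $\det$ for this lattice. Its divisor is the reduced union of the divisors defined by the roots. For a primitive sublattice $L\subset L_{2,26}$ of signature $(2,19)$, let $R(L)$ be the set of roots in the negative definite lattice $L^\perp$, and put $N(L)=\#R(L)/2$.

\begin{theorem}[{\cite[Theorem 8.2]{GHS13}}]\label{thm:pullback}
The \emph{quasi-pullback}
\[\Phi|_L=\left.\frac{\Phi_{12}(Z)}{\prod_{t\in R(L)/\pm1}(Z,t)}\right|_{[Z]\in\Omega_L^+}\]
is a nonzero modular form for $\tO^+(L)$ of weight $12+N(L)$ and character $\det$. It is a cusp form if $N(L)>0$.
\end{theorem}

\section{Constructing embeddings: generalities}\label{s:general}

Let $Q=U\oplus D_6(-1)$. This is the orthogonal complement of $A$ in the unimodular lattice $B=U\oplus E_8(-1)$. Working in $Q^\vee$ lets us treat the three classes of $d$ modulo $8$ together.

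\begin{lemma}\label{lem:embedding}
Let $\lambda\in Q^\vee$ be primitive, with $d=4\lambda^2>0$. Then $L_d$ has a primitive embedding into $L_{2,26}$ with orthogonal complement $\lambda^\perp\cap Q$.
\end{lemma}

\begin{proof}
Orthogonal projection identifies $B/A$ with $Q^\vee$. Lift $\lambda$ to $\ell\in B$. After adding an element of $A$, we may assume that $\delta_i=(\ell,a_i)\in\{0,1\}$ for $i=1,2$. Then $\lambda=\ell+\frac12(\delta_1a_1+\delta_2a_2)$. Writing $\ell^2=2m$, we get $d=8m+2\delta_1+2\delta_2$, so $a_1,a_2,\ell$ span a copy of $M_d$. It is primitive because $B/M_d\cong Q^\vee/\bZ\lambda$, and its complement in $B$ is $\lambda^\perp\cap Q$. Now add $U\oplus E_8(-1)^{\oplus2}$ to both $M_d$ and $B$.
\end{proof}

We write $R_\lambda$ for the set of roots of $Q$ orthogonal to $\lambda$, and $N_\lambda=\#R_\lambda/2$. For the embedding of Lemma \ref{lem:embedding} we have $N(L_d)=N_\lambda$.

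\subsection{Determining $R_\lambda$}
The roots
\[
r_0=e-f,\qquad r_1=f+e_1+e_2,\qquad r_i=e_i-e_{i-1}\ \ (2\le i\le6),\qquad r_7=-e_5-e_6
\]
form a basis of $Q$, because $r_2,\dots,r_7$ form a basis of $D_6(-1)$. For $i\ne j$, the product $(r_i,r_j)$ is $1$ if the two roots are joined in the following diagram, and $0$ otherwise.
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix@R=14pt@C=20pt{
&&r_2\ar@{-}[d]&&r_6\ar@{-}[d]&\\
r_0\ar@{-}[r]&r_1\ar@{-}[r]&r_3\ar@{-}[r]&r_4\ar@{-}[r]&r_5\ar@{-}[r]&r_7}}
\end{equation}
Write $\lambda=\alpha e+\beta f+w\in Q^\vee$, where $\alpha,\beta\in\bZ$ and $w=(w_1,\dots,w_6)\in D_6^\vee$, and put $|w|^2=\sum w_i^2$. Then
\begin{equation}\label{eq:d}
d=4\lambda^2=8\alpha\beta-4|w|^2.
\end{equation}
The \emph{labels} of $\lambda$ are the integers $c_i=(\lambda,r_i)$, namely
\begin{equation}\label{eq:labels}
c_0=\beta-\alpha,\quad c_1=\alpha-w_1-w_2,\quad c_i=w_{i-1}-w_i\ \ (2\le i\le6),\quad c_7=w_5+w_6.
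\end{equation}
If some label equals $1$, then $\lambda$ is primitive in $Q^\vee$. We call $\lambda$ \emph{dominant} if all its labels are nonnegative.

\begin{lemma}\label{lem:roots}
If $\lambda$ is dominant and $\lambda^2>0$, then $R_\lambda$ is the root system whose Dynkin diagram is the part of \eqref{eq:diagram} on the vertices with label $0$.
\end{lemma}

\begin{proof}
It suffices to show that no root of $Q$ has coordinates of both signs in the basis $r_0,\dots,r_7$. For then a root orthogonal to $\lambda$ involves only the $r_i$ with $c_i=0$. This is a standard property of hyperbolic diagrams (cf.\ \cite[Proposition 5.10]{Kac}), and we recall the argument.

Deleting $r_0$ from \eqref{eq:diagram} leaves the affine diagram $\widetilde D_6$, which is negative semidefinite. Deleting one of $r_1,\dots,r_7$ leaves, respectively,
\[A_1+D_6,\quad D_7,\quad A_1+A_2+D_4,\quad A_3+A_4,\quad 2A_1+D_5,\quad E_7,\quad E_7,\]
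all of which are negative definite.

Suppose that $x-y$ is a root, where $x$ and $y$ are nonzero nonnegative integral combinations of the $r_i$ with disjoint supports. Then
\[-2=x^2+y^2-2(x,y),\qquad (x,y)\ge0.\]
If both supports are definite, then $x^2\le-2$ and $y^2\le-2$, which is impossible. Otherwise we may assume that $x$ has support $\{r_1,\dots,r_7\}$ and that $y$ is a positive multiple of $r_0$. Then $x^2\le0$, $y^2\le-2$ and $(x,y)\ge1$, which is again impossible.
\end{proof}

Only components of type $A_1$, $A_2$ and $A_3$ will occur in \S\ref{s:specific}. They contribute $1$, $3$ and $6$ to $N_\lambda$, respectively.

\subsection{Vanishing along the ramification divisor}
For the weights that concern us, the vanishing required in Theorem \ref{thm:trick} is automatic. This rests on the following lemma.

\begin{lemma}\label{lem:sixteen}
Let $P$ be an even negative definite lattice of rank $8$ with $2P^\vee\subseteq P$. If $P$ contains a root $\rho$, then it contains at least $16$ roots.
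\end{lemma}

\begin{proof}
Let $E$ be a maximal even overlattice of $P$, so that $2E^\vee\subseteq P\subseteq E$. For $x\in E^\vee\smallsetminus E$ we have $2x^2=(2x,x)\in\bZ$, and $x^2\notin2\bZ$ by maximality. Thus $\exp(\pi ix^2)\in\{i,-1,-i\}$. As the signature is divisible by $8$, Milgram's formula \cite[Appendix 4]{MH} reads
\[\sum_{x\in D(E)}\exp(\pi ix^2)=\sqrt{|D(E)|}.\]
The left side has real part at most $1$. So $E$ is unimodular, that is, $E\cong E_8(-1)$.

The space $E/2E\cong\bF_2^8$ carries the symplectic form $(x,y)\bmod2$ and the quadratic form $q(x)=x^2/2\bmod2$. Recall that the $120$ classes with $q=1$ are exactly the classes of the $120$ pairs of roots of $E$.

Put $V=P/2E$. Then $V^\perp=2P^\vee/2E\subseteq V$, so $V^\perp+\bF_2\rho$ is isotropic for the symplectic form. Extend it to a Lagrangian subspace $W$. We have $\dim W=4$ and $W=W^\perp\subseteq V$. On $W$ the form $q$ is linear and $q(\rho)=1$, so eight elements of $W$ have $q=1$. These give eight pairs of roots of $E$, which lie in $P$ because $2E\subseteq P$.
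\end{proof}

\begin{proposition}\label{prop:ramification}
Let $L\subset L_{2,26}$ be primitive of signature $(2,19)$, with $1\le N(L)\le7$. Then $\Phi|_L$ vanishes on the ramification divisor of $\Omega_L^+\to\tO^+(L)\backslash\Omega_L^+$.
\end{proposition}

\begin{proof}
Let $\Omega_L^+(r)$ be a component of this divisor. If $\sigma_r\in\tO^+(L)$, then $\Phi|_L(\sigma_rZ)=-\Phi|_L(Z)$, so $\Phi|_L$ vanishes wherever $(Z,r)=0$.

Suppose instead that $-\sigma_r\in\tO^+(L)$. By Lemma \ref{lem:extend}, it extends to an involution $g$ of $L_{2,26}$ acting trivially on $L^\perp$. The fixed lattice $P$ of $g$ is the saturation of $L^\perp\oplus\bZ r$, which is negative definite of rank $8$. Every element of $P^\vee$ has the form $x_P=\frac12(x+gx)$ with $x\in L_{2,26}$, so $2P^\vee\subseteq P$.

Since $N(L)\ge1$, Lemma \ref{lem:sixteen} gives at least $16$ roots in $P$. At most $14$ of them lie in $L^\perp$, so there is a root $s\in P\smallsetminus L^\perp$. The holomorphic function $\Phi_{12}(Z)/\prod_{t\in R(L)/\pm1}(Z,t)$ still vanishes where $(Z,s)=0$. As $s_L\in\bQ r$, this locus contains $\Omega_L^+(r)$.
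\end{proof}

\section{Constructing embeddings: specifics}\label{s:specific}

The main theorem now comes down to exhibiting enough vectors $\lambda$.

\begin{proposition}\label{prop:vectors}
For each $d$ in part \textup{(1)} of Theorem \ref{thm:main} there is a primitive $\lambda\in Q^\vee$ with $4\lambda^2=d$ and $1\le N_\lambda\le6$. For each $d$ in part \textup{(2)} there is a primitive $\lambda\in Q^\vee$ with $4\lambda^2=d$ and $N_\lambda=7$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:vectors}]
Proposition \ref{prop:birational} counts the components of $\calM_d$ and shows that each is birational to $\calF_d$. Lemma \ref{lem:embedding} and Theorem \ref{thm:pullback} give a nonzero cusp form for $\tO^+(L_d)$ of character $\det$ and weight $12+N_\lambda$. This weight is at most $18$ in case (1) and equals $19$ in case (2). The form vanishes on the ramification divisor by Proposition \ref{prop:ramification}, and there is no irregular cusp by Remark \ref{rem:cusps}. Theorem \ref{thm:trick} now applies.
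\end{proof}

To prove Proposition \ref{prop:vectors}, we choose $\alpha$ and $w$ so that the labels $c_1,\dots,c_7$ are nonnegative and one of them equals $1$. These labels do not involve $\beta$, so $\lambda=\alpha e+\beta f+w$ is primitive and dominant for every $\beta\ge\alpha$. The remaining label $c_0$ vanishes only when $\beta=\alpha$. By Lemma \ref{lem:roots}, each pair $(\alpha,w)$ therefore gives just two root systems: one for $\beta=\alpha$, and one shared by all $\beta>\alpha$. In the tables below, $d$ is computed from \eqref{eq:d}, the labels from \eqref{eq:labels}, and $R_\lambda$ from \eqref{eq:diagram}.

\subsection{Analysis: $\alpha=5$}\label{ss:five}
Here $d=40\beta-4|w|^2$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|c|c|ccc|cc}
&&&\multicolumn{3}{c|}{\beta=5}&\multicolumn{2}{c}{\beta\ge6}\\
\multicolumn{1}{c|}{w}&4|w|^2&c_1\cdots c_7&d&R_\lambda&N_\lambda&R_\lambda&N_\lambda\\ \hline
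\frac12(5,5,3,3,3,1)&78&0010012&122&A_1+2A_2&7&2A_1+A_2&5\\
(3,2,2,1,1,0)&76&0101011&124&A_1+A_3&7&A_1+A_2&4\\
(3,2,2,1,0,0)&72&0101100&128&2A_1+A_3&8&2A_1+A_2&5\\
\frac12(5,5,3,3,1,1)&70&0010101&130&3A_1+A_2&6&4A_1&4\\
(2,2,2,2,1,0)&68&1000111&132&A_1+A_3&7&A_3&6\\
(3,2,1,1,1,0)&64&0110011&136&2A_2&6&A_1+A_2&4\\
\frac12(5,5,3,1,1,1)&62&0011001&138&A_1+2A_2&7&2A_1+A_2&5\\
(3,2,1,1,0,0)&60&0110100&140&3A_1+A_2&6&4A_1&4\\
(2,2,2,1,1,0)&56&1001011&144&2A_1+A_2&5&A_1+A_2&4\\
\frac12(5,3,3,3,1,1)&54&1100101&146&2A_1+A_2&5&A_1+A_2&4\\
(2,2,2,1,0,0)&52&1001100&148&3A_1+A_2&6&2A_1+A_2&5\\
(3,1,1,1,0,0)&48&1200100&152&3A_1+A_2&6&2A_1+A_2&5\\
\frac12(5,3,3,1,1,1)&46&1101001&154&2A_1+A_2&5&A_1+A_2&4\\
(2,2,1,1,1,0)&44&1010011&156&2A_1+A_2&5&A_1+A_2&4\\
(2,2,1,1,0,0)&40&1010100&160&5A_1&5&4A_1&4
\end{array}
\]
For example, in the first row the labels of $r_1,r_2,r_4,r_5$ vanish, and among these vertices only $r_4$ and $r_5$ are joined. So $R_\lambda$ has type $2A_1+A_2$ for $d=162,202,242,\dots$. When $\beta=5$ the label of $r_0$ vanishes too. Since $r_0$ is joined to $r_1$, the type for $d=122$ is $A_1+2A_2$.

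The column $d$ lists every integer congruent to $0$, $2$ or $4$ modulo $8$ in the range $121\le d\le160$. Raising $\beta$ by $1$ raises $d$ by $40$. Hence every discriminant $d>160$ arises from some row with $\beta\ge6$, and then $4\le N_\lambda\le6$. The entries with $\beta=5$ give $N_\lambda\in\{5,6\}$ for $140\le d\le160$ and for $d=130,136$. They give $N_\lambda=7$ for $d=122,124,138$.

\subsection{Analysis: $\alpha=4$}
Here $d=32\beta-4|w|^2$, and we need only $\beta=4,5$. Three unused entries are left blank.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|c|c|ccc|ccc}
&&&\multicolumn{3}{c|}{\beta=4}&\multicolumn{3}{c}{\beta=5}\\
\multicolumn{1}{c|}{w}&4|w|^2&c_1\cdots c_7&d&R_\lambda&N_\lambda&d&R_\lambda&N_\lambda\\ \hline
(2,2,2,1,1,0)&56&0001011&&&&104&A_1+A_3&7\\
\frac12(5,3,3,3,1,1)&54&0100101&&&&106&A_1+A_3&7\\
\frac12(5,3,3,1,1,1)&46&0101001&&&&114&2A_2&6\\
(2,2,1,1,1,0)&44&0010011&84&A_1+2A_2&7&116&2A_1+A_2&5\\
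(2,2,1,1,0,0)&40&0010100&88&4A_1+A_2&7&120&5A_1&5\\
(2,1,1,1,1,0)&32&1100011&96&A_1+A_3&7&128&A_3&6\\
\frac12(3,3,3,1,1,1)&30&1001001&98&A_1+2A_2&7&130&2A_2&6\\
(2,1,1,1,0,0)&28&1100100&100&3A_1+A_2&6&132&2A_1+A_2&5
\end{array}
\]
This gives $N_\lambda\in\{5,6\}$ for $d=100,114,116,120,128,132$, and $N_\lambda=7$ for $d=84$, $88$, $96$, $98$, $104$, $106$. These are exactly the cases not covered in \S\ref{ss:five}. Proposition \ref{prop:vectors} is proved, and with it Theorem \ref{thm:main}.\qed

\end{document}
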